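# Learning Bayesian Networks under Pure Differential Privacy in Polynomial Time with Near-Optimal Sample Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time, $\varepsilon$-differentially private algorithm that learns any discrete Bayesian network on a known graph to total-variation distance $\alpha$ from $\widetilde O(m/\alpha^2+m/\alpha\varepsilon)$ samples, where $m$ is the number of parameters. This is optimal up to polylogarithmic factors for every graph, and no assumption on the conditional probabilities is needed. The same bound holds for Markov chains, $n$-gram models and all other tabular sequence models, with polylogarithmic dependence on the sequence length. To our knowledge, this rate was previously attained only in exponential time or for independent coordinates.

## 1 Introduction

Statistical models are often fitted to sensitive records and then published. *Differential privacy (DP)* [DMNS06] limits what such a model can reveal about any one record, and its strongest standard form is *pure* DP.

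The sample complexity of pure DP distribution learning is often easy to determine: one runs private hypothesis selection [BKSW19] on a cover of the class. The cover is exponentially large, however, and matching the resulting bound in polynomial time has required separate work for each class. This has been done for mean estimation [HKM22], Gaussians [HKMN23], binary product distributions [Sin24], and discrete distributions with several samples per person [KMMMU26].

The discrete classes on this list all have independent coordinates. The basic model of *dependent* discrete data is the Bayesian network, and fitting one under pure DP is a standard way to produce synthetic data [ZCPSX14]. For a known graph with $H$ nodes and $m$ parameters, hypothesis selection needs $\widetilde O(m/\alpha^2+m/\alpha\varepsilon)$ samples. The usual efficient method adds Laplace noise to the count tables, and its direct analysis gives a privacy term of $\widetilde O(mH/\alpha\varepsilon)$. For bounded in-degree, that is quadratic in the dimension instead of linear. We remove this gap.

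### 1.1 Why Dependence Makes the Problem Harder

In a product distribution, the accuracy needed for a parameter is determined by its magnitude. In a Bayesian network, it also depends on how often the parameter's parent configuration, or *context*, occurs. These occurrences can be strongly correlated, since one rare event may activate many rare contexts together.

Natural statistics for the parameters are the residuals around a current estimate. Their covariance is diagonal when the estimate is exact [CDKS18]. Otherwise it has extra terms, which depend on the estimation error *accumulated along a sample*. An $\ell_2$ guarantee controls this accumulated error only on average, so the covariance can stay large. For this reason, iterating a black-box $\ell_2$ mean estimator does not seem to be enough.

### 1.2 Results

In a *tabular model*, a string of length $H$ is generated one symbol at a time. A known function maps the current prefix to a context, and the next symbol is drawn from that context's row of an unknown table with $m$ free parameters (Definition 2.1). Bayesian networks are the main example.

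**Theorem 1.1 (Informal).** *There is a polynomial-time $\varepsilon$-DP algorithm that, given*
$$n=\widetilde O\left(\frac{m}{\alpha^2}+\frac{m}{\alpha\varepsilon}\right)$$
*samples from a tabular model, outputs a table whose model is within total-variation distance $\alpha$ of it with probability at least $1-\beta$. Here $\widetilde O$ hides powers of $\log(mH/\alpha\beta\varepsilon)$.*

The formal statement is Theorem 4.1. We prove a matching lower bound for every directed acyclic graph (Theorem 5.1).

If each person holds $\ell$ samples and all of them must be protected, then $\widetilde O(m/\alpha^2\ell+m/\alpha\varepsilon\sqrt\ell+m/\varepsilon)$ people suffice (Corollary 5.2). For a single categorical variable, this is the rate recently obtained in polynomial time by [KMMMU26]. We obtain it for every tabular model, though with larger logarithmic factors and without their robustness guarantee.

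### 1.3 Overview of Techniques

We start from the idea of Singhal [Sin24], which builds on [KLSU19]. Rounds of Laplace noise identify the coordinates that are heavy at the current scale. These coordinates are rescaled to a common magnitude and passed together to one pure DP vector estimator, which avoids composition over coordinates. We need two new ingredients.

**Partitioning by information.** We keep a confidence interval for each parameter. As a sample is read, each step incurs a *cost* that measures the uncertainty in its parameter, and later steps are down-weighted by the cost incurred so far. The weights depend only on the past, so they introduce no bias. They also make the weighted visit counts have logarithmic $\ell_1$-sensitivity.

The Laplace mechanism then finds the contexts whose weighted count is large. We rescale these contexts, estimate them jointly, and shrink their intervals. The remaining contexts contribute little to the cost, and a potential argument shows that polylogarithmically many rounds suffice.

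**Gaussian error under pure DP.** Shrinking all the selected intervals requires an $\ell_\infty$ guarantee. We give a pure DP mechanism for sums of vectors whose error is essentially Gaussian, provided that a public matrix approximates the second moment of the data (Theorem 3.1). It samples from a density that is log-concave and has low sensitivity on *all* inputs, and is nearly Gaussian on good inputs. In our application the second moment is nearly diagonal, so the Laplace round can supply the public matrix too.

### 1.4 Motivation and Broader Impact

Tabular models include $n$-gram language models and episodes of a finite Markov decision process under a Markov policy. In these settings one person contributes a whole sequence. Our result shows that protecting the whole sequence costs only logarithmic factors in its length. No ergodicity, mixing, or lower bound on probabilities is required.

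### 1.5 Related Work

Without privacy, $\widetilde O(m/\alpha^2)$ samples suffice for Bayesian networks of known structure; see [CDKS17]. Private algorithms for fitting graphical models appear in [ZCPSX14, BMS+17, RRJ20], but they do not give near-optimal total-variation guarantees. Private structure and parameter learning of Markov random fields is studied in [ZKKW20]. Gupta, Guzmán and Ullah [GGU26] privately estimate the transition matrix of an ergodic Markov chain. Their loss differs from ours, and their bounds involve occupancy and mixing. The information-theoretic person-level rate for discrete distributions is due to [GKK+23].

Efficient robust estimators can often be made private [HKMN23]. The robust estimators for Bayesian networks in [CDKS18, CL21], however, need conditional probabilities bounded away from $0$ and $1$, and a lower bound on the probability of every context. We do not go through robustness.

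Several of our tools have precedents. Exponential mechanisms with semidefinite scores come from [HKM22, HKMN23], and [KMMMU26] use a diagonal bound on a covariance error. Maximizing over fractional subsets of the data is a Lipschitz extension in the style of [KNRS13]. Repeated private recentering appears in [BDKU20]. Our costs combine an $\ell_1$ term with a $\chi^2$ term, as do estimates of the total-variation distance between products (see [AKVZ26]). Our weights resemble self-normalized weights in online learning.

## 2 Preliminaries

### 2.1 Statistics Preliminaries

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. Logarithms are natural unless a base is shown.

**Definition 2.1 (Tabular Model).** Fix an alphabet $[s]$ with $s\ge2$, a length $H$, and a known, efficiently computable map $c$ from strings of length less than $H$ to $[K]$. A *table* $p$ consists of distributions $p(\cdot\mid k)$ on $[s]$ for $k\in[K]$. It defines
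$$P_p(x)=\prod_{t=1}^H p(x_t\mid c_t),\qquad c_t=c(x_1,\dots,x_{t-1}).$$
The number of parameters is $m=K(s-1)$.

For a Bayesian network, order the nodes topologically and let $c_t$ consist of $t$ and the values of the parents of node $t$. For a time-homogeneous Markov chain, let $c_t=x_{t-1}$, with one extra context for $t=1$.

#### 2.1.1 Distances Between Distributions

We use the chain rule for KL-divergence and the standard inequalities $2d_{TV}^2\le d_{KL}\le d_{\chi^2}$. In particular, $d_{KL}(\mathrm{Ber}(p)\|\mathrm{Ber}(q))\le (p-q)^2/(q(1-q))$.

**Lemma 2.2 ([Kon24, Theorem 1]).** $d_{TV}(P^{\otimes\ell},Q^{\otimes\ell})\ge0.1798\min\{1,\sqrt\ell\, d_{TV}(P,Q)\}$.

#### 2.1.2 Tail Bounds

Let $L\ge1$. A Laplace variable of scale $a$ exceeds $aL$ in magnitude with probability $e^{-L}$. A centered Gaussian of variance $a^2$ exceeds $a\sqrt{2L}$ in magnitude with probability at most $2e^{-L}$.

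**Lemma 2.3 (Bernstein [Tro12]).** *Let $Y_i$ be independent, centered, symmetric $r\times r$ matrices with $\|Y_i\|\le a$ and $\|\sum_i\mathbb EY_i^2\|\le\nu$. Then $\|\sum_iY_i\|\le\sqrt{2\nu L}+aL$, except with probability $2re^{-L}$.*

**Lemma 2.4 (Freedman [Tro11]).** *Let $\xi_t\in\mathbb R^m$ be martingale differences with $\|\xi_t\|\le1$ and $\sum_t\mathbb E[\|\xi_t\|^2\mid\text{past}]\le1$ almost surely. Then $\|\sum_t\xi_t\|\le3L$, except with probability $(m+1)e^{-L}$.*

### 2.2 Privacy Preliminaries

An algorithm $M$ is *$\varepsilon$-DP* if $\Pr[M(X)\in E]\le e^\varepsilon\Pr[M(X')\in E]$ for all events $E$ and all datasets $X,X'$ that differ in one entry. Privacy is preserved by post-processing, and privacy parameters add under adaptive composition. Adaptively chosen $\varepsilon$-DP algorithms run on fixed disjoint batches are together $\varepsilon$-DP.

#### 2.2.1 Known Differentially Private Mechanisms

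Adding independent $\mathrm{Lap}(\Delta/\varepsilon)$ noise to each coordinate of a statistic with $\ell_1$-sensitivity $\Delta$ is $\varepsilon$-DP [DMNS06]. If changing one entry changes a function $U$ by at most $\Delta$ at every point, then sampling from the density proportional to $e^{-U}$ is $2\Delta$-DP [MT07]. As usual, we assume exact sampling from one-dimensional Laplace and uniform distributions.

**Lemma 2.5 ([AK91]; [BST14, Section 6]).** *Let $U$ be convex and $\lambda$-Lipschitz on a cube of side $a$ in $\mathbb R^m$, and let $\zeta\in(0,1)$. With $\mathrm{poly}(m,\lambda a,1/\zeta)$ steps and evaluations of $U$, one can sample from a density that is everywhere within a factor $e^{\pm\zeta}$ of the density proportional to $e^{-U}$ on the cube.*

It suffices to evaluate $U$ to polynomially many bits. The sampler runs a Metropolis walk on a grid and returns a uniform point of the last cell. Exponentially small errors in $U$ change the law of that cell by an exponentially small amount. Every cell has probability at least $2^{-\mathrm{poly}}$, so with enough bits the change is absorbed by running the sampler with $\zeta/2$.

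## 3 A Pure DP Mechanism for Sums

**Theorem 3.1.** *Let $N\ge2$, $L\ge1$, $\varepsilon\in(0,1]$, $b>0$, $\Lambda\ge b^2$, and a matrix $0\preceq D\preceq Nb^2I$ be public. Put*
$$T=\lceil\log_2N\rceil,\qquad \sigma=\frac{72Tb\sqrt L}{\varepsilon}+\sqrt{\frac{40T\Lambda}{\varepsilon}}.$$
*Algorithm 1 takes vectors $g_1,\dots,g_N\in\mathbb R^m$ of norm at most $b$. On all such inputs it is $\varepsilon$-DP and runs in polynomial time. If moreover*
$$\Big\|\sum_ig_ig_i^\top-D\Big\|\le\Lambda,\tag{1}$$
*then its output satisfies $\|\widehat G-\sum_ig_i\|_\infty\le3\sigma\sqrt L$, except with probability $8T(N+m)e^{-L}$.*

### 3.1 The Algorithm

Define
$$\mathcal W=\Big\{\omega\in[0,1]^N:\sum_i\omega_ig_ig_i^\top\preceq D+\Lambda I\Big\},\qquad \psi_\tau(z)=\frac{3\tau}2-z-\frac{z^2}{2\tau}.$$
Since $\psi_\tau(z)=2\tau-(z+\tau)^2/2\tau$, we have $\psi_\tau\le2\tau$ everywhere and $\psi_\tau\ge0$ on $[-\tau,\tau]$. For a center $y\in\mathbb R^m$, let
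$$U_{\tau,y}(\theta)=\frac12\theta^\top\Big(I+\frac D\tau\Big)\theta+\langle y,\theta\rangle+\max_{\omega\in\mathcal W}\sum_i\omega_i\psi_\tau(\langle\theta,g_i\rangle).\tag{2}$$

> **Algorithm 1: GaussSum**
>
> Set $y_0=0$. For $j=1,\dots,T$:
>
> 1. Set $\sigma_j=2^{T-j}\sigma$ and $\tau_j=\varepsilon\sigma_j^2/8T$.
> 2. Using Lemma 2.5 with $\zeta=\varepsilon/4T$, sample $\theta_j$ from the density proportional to $\exp(-U_{\tau_j,y_{j-1}}/\sigma_j^2)$ on the cube $\|\theta\|_\infty\le9\sigma_j\sqrt L$.
> 3. Set $y_j=y_{j-1}+\theta_j$.
>
> Return $\widehat G=y_T$.

The choice of $\sigma$ ensures that
$$\tau_j\ge5\Lambda\qquad\text{and}\qquad\tau_j\ge9b\sigma_j\sqrt L.\tag{3}$$

### 3.2 Efficiency Analysis

For a fixed $\omega\in\mathcal W$, the right side of (2) is a quadratic with Hessian
$$I+\Big(D-\sum_i\omega_ig_ig_i^\top\Big)\Big/\tau_j\succeq(1-\Lambda/\tau_j)I\succ0.$$
So $U$ is a maximum of convex functions and is convex on every input.

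In the variable $\theta/\sigma_j$, the cube has side $18\sqrt L$ and $U/\sigma_j^2$ is $O(N\sqrt{mL})$-Lipschitz. This follows from $\|D\|+Nb^2\le2N\tau_j$, $b\le\sigma$, and $\|y_{j-1}\|\le18N\sigma\sqrt{mL}$.

Evaluating $U$ is a semidefinite program whose feasible set lies between $[0,1/N]^N$ and $[0,1]^N$. The ellipsoid method solves it to polynomially many bits in polynomial time [GLS88]. Thus Lemma 2.5 applies, and the total time is polynomial.

### 3.3 Privacy Analysis

Let $\Psi$ be the maximum in (2), and let $\Psi_{-i}$ be the same maximum with the added constraint $\omega_i=0$. Then $\Psi_{-i}$ does not depend on $g_i$. Setting $\omega_i$ to zero preserves membership in $\mathcal W$ and loses at most $2\tau_j$, so
$$\Psi_{-i}\le\Psi\le\Psi_{-i}+2\tau_j.$$
Replacing $g_i$ therefore changes $U$ by at most $2\tau_j$. An exact sample in step $j$ would have privacy parameter $4\tau_j/\sigma_j^2=\varepsilon/2T$. The approximate sampler adds $2\zeta=\varepsilon/2T$. Composition over the $T$ steps gives $\varepsilon$-DP.

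### 3.4 Accuracy Analysis

Assume (1), and write $G=\sum_ig_i$ and $A_j=I+(D-\sum_ig_ig_i^\top)/\tau_j$. By (3), $\|A_j-I\|\le1/5$. Hence $\|A_j^{-1}\|\le5/4$ and $\|I-A_j^{-1}\|\le1/4$.

Let $\Omega_j$ be the set of points $\theta$ in the $j$-th cube with $|\langle\theta,g_i\rangle|\le\tau_j$ for all $i$.

**Claim 3.2.** *For every $y$, the exact target density in step $j$ is at least the density of $\mathcal N(A_j^{-1}(G-y),\sigma_j^2A_j^{-1})$ at every point of $\Omega_j$.*

*Proof.* By (1), the all-ones vector is in $\mathcal W$. Therefore
$$U_{\tau_j,y}(\theta)\ge\tfrac12\theta^\top A_j\theta-\langle G-y,\theta\rangle+\tfrac32N\tau_j\quad\text{for all }\theta.$$
On $\Omega_j$ all the coefficients $\psi_{\tau_j}(\langle\theta,g_i\rangle)$ are nonnegative, so equality holds there. The two unnormalized densities thus agree on $\Omega_j$, and the target has the smaller normalizing constant. ∎

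Consider the *ideal run*, in which each $\theta_j$ is drawn from this Gaussian. Its residual $e_j=G-y_j$ satisfies
$$\theta_j=A_j^{-1}e_{j-1}+\xi_j,\qquad e_j=(I-A_j^{-1})e_{j-1}-\xi_j,$$
where the $\xi_j\sim\mathcal N(0,\sigma_j^2A_j^{-1})$ are independent.

We claim that $e_j$ is Gaussian with mean of norm at most $\sigma_j$ and covariance at most $2\sigma_j^2I$. For $j=0$, this holds because $\|G\|\le Nb\le2^T\sigma=\sigma_0$. In the inductive step, the mean has norm at most $\sigma_{j-1}/4\le\sigma_j$. The covariance is at most $(\frac{8}{16}+\frac54)\sigma_j^2I\preceq2\sigma_j^2I$.

It follows that $\theta_j$ is Gaussian with mean of norm at most $3\sigma_j$ and covariance at most $16\sigma_j^2I$. So for a fixed unit vector $u$, we have $|\langle\theta_j,u\rangle|\le9\sigma_j\sqrt L$ except with probability $2e^{-L}$. By (3), $\theta_j\in\Omega_j$ except with probability $2(N+m)e^{-L}$. Also, $\|e_T\|_\infty\le3\sigma\sqrt L$ except with probability $2me^{-L}$.

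By Claim 3.2, a run with exact samplers can be coupled to agree with the ideal run as long as every ideal $\theta_j$ lies in $\Omega_j$. The exact run therefore fails with probability at most $4T(N+m)e^{-L}$. The approximate samplers multiply this probability by at most $e^{T\zeta}\le2$. This proves Theorem 3.1. ∎

## 4 A Pure DP Estimator for Tabular Models

**Theorem 4.1.** *For all $\alpha,\beta,\varepsilon\in(0,1]$, there is an $\varepsilon$-DP algorithm, running in time $\mathrm{poly}(m,H,1/\alpha,1/\varepsilon,\log(1/\beta))$, with the following guarantee. Given*
$$n=O\left(\frac{mL^6}{\alpha^2}+\frac{mL^8}{\alpha\varepsilon}\right),\qquad L=O\left(\log\frac{2mH}{\alpha\beta\varepsilon}\right),$$
*independent samples from a tabular model $P_p$, it outputs a table $q$ such that $d_{TV}(P_p,P_q)\le\alpha$ with probability at least $1-\beta$.*

We may assume that the alphabet is binary. Otherwise, encode each symbol with $\lceil\log_2s\rceil$ bits, and decode unused codewords as the symbol $1$. The context of a bit consists of the context of the decoded prefix and the bits of the current symbol read so far. This gives a binary model with at most $2m$ contexts and length $H\lceil\log_2s\rceil$. Any table for it decodes to a table for the original model, and decoding does not increase total-variation distance.

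From now on there are $m$ contexts, $p\in[0,1]^m$, and $x_t\sim\mathrm{Ber}(p_{c_t})$ given the past. All expectations are under $P_p$.

### 4.1 The Algorithm

**Parameters.** Choose a large absolute constant $C_1$, and then a large absolute constant $C_2$. Set
$$L=\Big\lceil C_2\log\frac{2mH}{\alpha\beta\varepsilon}\Big\rceil,\quad \kappa=C_1\Big(\frac L\alpha+\frac{L^3}\varepsilon\Big),\quad N=\Big\lceil\frac{64L^2m\kappa}\alpha\Big\rceil,\quad J=\Big\lceil\log_2\frac4\alpha\Big\rceil.$$
The *scales* are $\gamma_j=2^{-j}$ for $j\in[J]$. Every scale $\gamma$ satisfies $\alpha/8\le\gamma\le1/2$.

Our choice of $C_2$ ensures that $J$, $\lceil\log_2N\rceil$ and $1+\log(1+H/\gamma)$ are all at most $L$. Call a probability *negligible* if it is at most $e^{-L}$ times a fixed polynomial in $N,m,H,L$. For large $C_2$, all the negligible probabilities below sum to at most $\beta$.

**Costs and weights.** The *state* of the algorithm is an estimate $q_k\in[0,1]$ and a radius $\delta_k\in(0,1/2]$ for each context $k$. The state is *valid* if $|p_k-q_k|\le\delta_k$ for all $k$. Given a state and a scale $\gamma$, define
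$$v_k=q_k(1-q_k)+\delta_k,\qquad a_k=\min\Big\{1,\frac{\delta_k}{\gamma v_k}\Big\},\qquad f_k=\frac{a_k\delta_k}\gamma=\min\Big\{\frac{\delta_k}\gamma,\frac{\delta_k^2}{\gamma^2v_k}\Big\}.$$
We call $f_k$ the *cost* of context $k$. In a valid state, $p_k(1-p_k)\le v_k$, because $z(1-z)$ is $1$-Lipschitz on $[0,1]$.

For a string $x$, let
$$F_t=\sum_{u\le t}f_{c_u},\qquad w_t=\frac{a_{c_t}}{1+F_t}\in[0,1].$$
The quantities $c_t$, $F_t$ and $w_t$ depend only on $x_1,\dots,x_{t-1}$. We use three statistics in $\mathbb R^m$:
$$h_k(x)=\delta_k\sum_{t:c_t=k}w_t,\qquad d_k(x)=q_k(1-q_k)\sum_{t:c_t=k}w_t^2,\qquad r_k(x)=\sum_{t:c_t=k}w_t(x_t-q_k).$$

> **Algorithm 2: Pure DP Tabular Estimator**
>
> Set $q_k=\delta_k=1/2$ for all $k$. For $\gamma=\gamma_1,\dots,\gamma_J$, repeat the following round $2L^2$ times. Each round uses two fresh batches $X,X'$ of $N$ samples each.
>
> 1. **Partition.** Let $\widehat z=\sum_{x\in X}h(x)$ and $\widehat d=\sum_{x\in X}d(x)$, with independent $\mathrm{Lap}(2L/\varepsilon)$ noise added to every coordinate. Project each $\widehat d_k$ to $[0,N]$. Let $S=\{k:\widehat z_k\ge\kappa\}$.
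> 2. **Rescale.** Let $\rho_k=\kappa/\widehat z_k$ for $k\in S$ and $\rho_k=0$ otherwise. Let $g_k(x)=\rho_kr_k(x)$ and $\bar g(x)=g(x)\mathbf 1[\|g(x)\|\le4L]$.
> 3. **Estimate.** Let $\widehat G$ be the output of Algorithm 1 on $(\bar g(x))_{x\in X'}$, with $b=4L$, $\Lambda=13\kappa L$ and $D=\mathrm{diag}(\rho_k^2\widehat d_k)$.
> 4. **Update.** For $k\in S$, replace $q_k$ by the projection of $q_k+\delta_k\widehat G_k/\kappa$ to $[0,1]$, and then replace $\delta_k$ by $\delta_k/5$.
>
> Return $q$.

The algorithm uses $4NJL^2=O(mL^5\kappa/\alpha)$ samples, which is the bound in Theorem 4.1. The following properties of the weights hold whether or not the state is valid.

**Lemma 4.2.** *For every state, scale and string,*
$$h_k=\gamma\sum_{t:c_t=k}\frac{f_k}{1+F_t},\qquad\|h\|_1\le\gamma(L-1),\qquad v_k\sum_{t:c_t=k}w_t^2\le\frac{h_k}\gamma,\qquad\sum_tv_{c_t}w_t^2\le1.$$

*Proof.* The identity follows from the definitions. Comparing sums with integrals gives
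$$\sum_t\frac{f_{c_t}}{1+F_t}\le\log(1+F_H)\qquad\text{and}\qquad\sum_t\frac{f_{c_t}}{(1+F_t)^2}\le1.$$
The first bound, together with $F_H\le H/\gamma$, controls $\|h\|_1$. Since $a_kv_k\le\delta_k/\gamma$, we have $v_{c_t}w_t^2\le f_{c_t}/(1+F_t)^2$. This gives the last two inequalities. ∎

### 4.2 Privacy Analysis

**Proposition 4.3.** *Algorithm 2 is $\varepsilon$-DP.*

*Proof.* By Lemma 4.2, $\|h(x)\|_1+\|d(x)\|_1\le L$ for every string $x$. So Step 1 is a Laplace mechanism applied to a statistic of sensitivity at most $2L$.

In Step 3, the map $\bar g$ and the matrix $D$ depend only on values that have already been released. We always have $\|\bar g\|\le b$, $\Lambda\ge b^2$ and $0\preceq D\preceq NI$, so Theorem 3.1 applies. Each batch is used by exactly one of these $\varepsilon$-DP steps. ∎

### 4.3 Efficiency Analysis

There are at most $2L^3$ rounds. Each computes $h$, $d$ and $r$ by one pass over each sample, and calls Algorithm 1 once. By Theorem 3.1, the running time is polynomial on every input.

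### 4.4 Accuracy Analysis

#### 4.4.1 Analysis of One Round

**Lemma 4.4.** *Suppose a round starts in a valid state, and let $z_k=N\,\mathbb Eh_k$. Except with negligible probability, the new state is valid and $z_k\le2\kappa$ for every $k\notin S$.*

We prove the lemma through three claims. Write $\bar d_k=N\,\mathbb Ed_k$.

**Claim 4.5 (Error in the Counts).** *Except with negligible probability:*

- $|\widehat z_k-z_k|\le\widehat z_k/10$ *for $k\in S$;*
- $z_k\le2\kappa$ *for $k\notin S$;*
- $|\widehat d_k-\bar d_k|\le z_k+\kappa$ *for all $k$.*

*Proof.* We have $h_k\in[0,L]$, so the variances of the $N$ summands add up to at most $Lz_k$. By Lemma 2.3 and the Laplace tail bound,
$$|\widehat z_k-z_k|\le\sqrt{2L^2z_k}+L^2+2L^2/\varepsilon\le(z_k+\kappa)/50.$$
If $\widehat z_k\ge\kappa$, this gives $|\widehat z_k-z_k|\le2\widehat z_k/49$. If $\widehat z_k<\kappa$, it gives $z_k\le51\kappa/49$.

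Next, $d_k\in[0,1]$ and $\bar d_k\le z_k/\gamma$ by Lemma 4.2. In the same way,
$$|\widehat d_k-\bar d_k|\le\sqrt{2Lz_k/\gamma}+L+2L^2/\varepsilon\le z_k+\kappa.$$
Projection to $[0,N]$ does not increase this error. ∎

Fix an outcome of Step 1 that satisfies Claim 4.5. Then
$$\rho_k\le1\qquad\text{and}\qquad\rho_kz_k\le2\kappa\qquad\text{for all }k.\tag{4}$$
The batch $X'$ is independent of this outcome. Split $g=M+B$ into a martingale and a drift, where
$$M_k=\rho_k\sum_{t:c_t=k}w_t(x_t-p_k),\qquad B_k=\rho_k\frac{p_k-q_k}{\delta_k}h_k.$$
Then $\mathbb EM=0$. By validity, $|B_k|\le\rho_kh_k$.

**Claim 4.6 (The Second Moment Is Nearly Diagonal).** *The matrix $\Gamma=N\,\mathbb E[gg^\top]$ satisfies $\|\Gamma-D\|\le11\kappa L$ and $L\|\Gamma\|\le22\kappa^2/C_1$.*

*Proof.* Martingale increments at different times are uncorrelated, and each increment of $M$ is supported on one coordinate. Hence $\Delta=N\,\mathbb E[MM^\top]$ is diagonal, with
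$$\Delta_{kk}=\rho_k^2\,p_k(1-p_k)\,N\,\mathbb E\sum_{t:c_t=k}w_t^2.$$
Lemma 4.2 and (4) give $\|\Delta\|\le2\kappa/\gamma$.

Since $|p_k(1-p_k)-q_k(1-q_k)|\le\delta_k$ and $w_t^2\le w_t$, we have $|\Delta_{kk}-\rho_k^2\bar d_k|\le\rho_k^2z_k\le2\kappa$. Claim 4.5 gives $\rho_k^2|\bar d_k-\widehat d_k|\le3\kappa$. Thus $\|\Delta-D\|\le5\kappa$.

For a unit vector $u$, Cauchy–Schwarz, Lemma 4.2 and (4) give
$$N\,\mathbb E\langle u,B\rangle^2\le N\,\mathbb E\Big[\|h\|_1\sum_ku_k^2\rho_kh_k\Big]\le2\gamma\kappa L.$$
The factors of $\gamma$ cancel in the cross term:
$$N\,\big|\mathbb E[\langle u,M\rangle\langle u,B\rangle]\big|\le\sqrt{(2\kappa/\gamma)(2\gamma\kappa L)}=2\kappa\sqrt L.$$
So $\|\Gamma-\Delta\|\le6\kappa L$, which proves the first bound. Finally, $\|\Gamma\|\le16\kappa/\alpha+6\kappa L$, and the second bound follows from the definition of $\kappa$. ∎

**Claim 4.7 (Error in the Rescaled Sum).** *Except with negligible probability, $\|\widehat G-N\,\mathbb Eg\|_\infty\le\kappa/10$.*

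*Proof.* By Lemma 4.2, the increments of $M$ satisfy the hypotheses of Lemma 2.4. Also $\|B\|\le\|h\|_1\le L$. Hence $\Pr[g\ne\bar g]\le(m+1)e^{-L}$. We always have $\|g\|\le H$. So replacing $g$ by $\bar g$ changes each of $N\,\mathbb Eg$ and $N\,\mathbb E[gg^\top]$ by at most $NH^2(m+1)e^{-L}\le1$ in norm.

Apply Lemma 2.3 to the centered matrices $\bar g\bar g^\top-\mathbb E[\bar g\bar g^\top]$, with $a=b^2$ and $\nu=b^2\|\Gamma\|$. By Claim 4.6, their sum has norm at most
$$4L\sqrt{2L\|\Gamma\|}+16L^3\le\kappa L.$$
Therefore
$$\Big\|\sum_{x\in X'}\bar g(x)\bar g(x)^\top-D\Big\|\le\kappa L+1+11\kappa L\le\Lambda,$$
which is condition (1). Theorem 3.1, with $T\le L$, now gives
$$\Big\|\widehat G-\sum_{x\in X'}\bar g(x)\Big\|_\infty=O\Big(\frac{L^3}\varepsilon+\sqrt{\frac{\kappa L^3}\varepsilon}\Big)\le\frac\kappa{40}.$$
Lemma 2.3 applied to each coordinate gives
$$\Big\|\sum_{x\in X'}\bar g(x)-N\,\mathbb E\bar g\Big\|_\infty\le\sqrt{2L\|\Gamma\|}+2bL\le\frac\kappa{40}.$$
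These two errors and the truncation error add up to at most $\kappa/10$. ∎

*Proof of Lemma 4.4.* For $k\in S$, we have $N\,\mathbb Eg_k=\kappa(z_k/\widehat z_k)(p_k-q_k)/\delta_k$. Thus
$$q_k+\frac{\delta_k\widehat G_k}\kappa-p_k=\frac{\delta_k}\kappa\big(\widehat G_k-N\,\mathbb Eg_k\big)+\Big(\frac{z_k}{\widehat z_k}-1\Big)(p_k-q_k).$$
By Claims 4.5 and 4.7, each term on the right has magnitude at most $\delta_k/10$. Projection to $[0,1]$ does not increase the error, so the new state is valid. The bound for $k\notin S$ is part of Claim 4.5. ∎

#### 4.4.2 Progress over the Rounds

We write $F_t^\gamma$ when the scale needs to be shown.

**Lemma 4.8.** *If the conclusion of Lemma 4.4 holds in every round, then the final state satisfies*
$$\Pr[F_H^\gamma>1]\le\frac\alpha{8L\gamma}\qquad\text{at every scale }\gamma.$$

*Proof.* Use primes for values after a round. Let $k\in S$. Both states are valid, so $|q_k-q_k'|\le\delta_k+\delta_k'$. Hence
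$$v_k\le v_k'+2\delta_k\le11v_k',\qquad\text{and so}\qquad\frac{\delta_k'^2}{v_k'}\le\frac{11}{25}\cdot\frac{\delta_k^2}{v_k}.$$
Thus $f_k'\le f_k/2$ at every scale. The costs of contexts outside $S$ do not change. Since costs never increase, it suffices to prove the bound for $\gamma$ just after the rounds at scale $\gamma$.

Consider one such round. Write $F=F_H^\gamma$, and let $F^{\rm out}$ be the part of $F$ that comes from contexts outside $S$. Then $F'\le F-(F-F^{\rm out})/2$. By concavity,
$$\log(1+F')\le\log(1+F)-\frac{F}{2(1+F)}+\frac{F^{\rm out}}{2(1+F)}.$$
The inequality $1-e^{-y}\ge y/(1+y)$, applied at $y=\log(1+F)\le L-1$, gives $F/(1+F)\ge\log(1+F)/L$. By Lemmas 4.2 and 4.4,
$$\mathbb E\frac{F^{\rm out}}{1+F}\le\sum_{k\notin S}\frac{\mathbb Eh_k}\gamma\le\frac{2m\kappa}{N\gamma}.$$
So the potential $\Phi=\mathbb E\log(1+F)$ satisfies
$$\Phi'\le\Big(1-\frac1{2L}\Big)\Phi+\frac{m\kappa}{N\gamma}.$$
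Initially $\Phi\le L$. After $2L^2$ rounds,
$$\Phi\le Le^{-L}+\frac{2Lm\kappa}{N\gamma}\le\frac\alpha{16L\gamma}.$$
Markov's inequality gives $\Pr[F>1]\le\Phi/\log2$, which proves the lemma. ∎

#### 4.4.3 From Costs to Total-Variation Distance

**Lemma 4.9.** *If a valid state satisfies $\Pr[F_H^{\gamma_j}>1]\le\eta/\gamma_j$ for all $j\in[J]$, then $d_{TV}(P_p,P_q)\le4\eta J+2\gamma_J$.*

We first handle a single scale.

**Claim 4.10.** *Let $R$ and $R'$ be laws of binary strings. Suppose that after each prefix, either they use the same probability for the next bit, or the step is* active*, meaning that $R$ uses $p_{c_t}$ and $R'$ uses $q_{c_t}$. If on every string the active steps have total cost at most $1$ at scale $\gamma$, then $d_{TV}(R,R')\le2\gamma$.*

*Proof.* Let $R''$ follow $R'$ at the active steps with $a_{c_t}=1$, and follow $R$ at all other steps. When $a_k=1$, we have $|p_k-q_k|\le\delta_k=\gamma f_k$. Coupling step by step therefore gives $d_{TV}(R,R'')\le\gamma$.

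When $a_k<1$, we have $\delta_k<\gamma v_k\le v_k/2$, and so $q_k(1-q_k)>v_k/2$. Hence
$$d_{KL}(\mathrm{Ber}(p_k)\|\mathrm{Ber}(q_k))\le2\delta_k^2/v_k=2\gamma^2f_k.$$
The chain rule gives $d_{KL}(R''\|R')\le2\gamma^2$, so $d_{TV}(R'',R')\le\gamma$. ∎

*Proof of Lemma 4.9.* Let $t_j$ be the first $t$ with $F_t^{\gamma_j}>1$, or $\infty$ if there is none. Whether $t_j\le t$ is determined by $x_1,\dots,x_{t-1}$. Costs grow as the scale shrinks, so $t_{j+1}\le t_j$.

Let $R_j$ use the table $p$ before time $t_j$ and the table $q$ from time $t_j$ onwards. Then
$$d_{TV}(P_p,R_1)\le\Pr[t_1\le H]\le2\eta.$$
For $j<J$, both $R_j$ and $R_{j+1}$ follow $P_p$ before time $t_{j+1}$. Conditioned on any prefix at which that time is reached, their continuations differ only at steps before $t_j$. Those steps have total cost at most $1$ at scale $\gamma_j$. By Claim 4.10,
$$d_{TV}(R_j,R_{j+1})\le2\gamma_j\Pr[t_{j+1}\le H]\le4\eta.$$
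Claim 4.10 also gives $d_{TV}(R_J,P_q)\le2\gamma_J$. The triangle inequality completes the proof. ∎

#### 4.4.4 Putting It All Together

The initial state is valid. By induction and a union bound, the conclusion of Lemma 4.4 holds in all rounds with probability at least $1-\beta$. On this event, Lemma 4.8 lets us apply Lemma 4.9 with $\eta=\alpha/8L$. Since $J\le L$ and $\gamma_J\le\alpha/4$, we obtain $d_{TV}(P_p,P_q)\le\alpha$. Together with Sections 4.2 and 4.3, this proves Theorem 4.1. ∎

## 5 Optimality and Person-Level Privacy

The lower bound is a packing argument of the kind used in [ASZ21]. We give the details to show that it holds for every graph.

**Theorem 5.1.** *There are absolute constants $\alpha_0,m_0>0$ such that the following holds. Fix any directed acyclic graph on variables in $[s]$ whose Bayesian networks have $m\ge m_0$ parameters, and let $\alpha\le\alpha_0$. Any $\varepsilon$-DP algorithm that learns these networks to total-variation distance $\alpha$ with probability $2/3$ needs $n=\Omega(m/\alpha^2+m/\alpha\varepsilon)$ samples.*

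*Proof.* Consider the triples $e=(i,a,j)$, where $i$ is a node, $a$ is a configuration of its parents, and $j\le\lfloor s/2\rfloor$. Let $m_i$ be the number of triples at node $i$, and let $m'=\sum_im_i\ge m/2$. Put $\lambda=7000\alpha$, which we may assume is at most $1/12$. Define
$$\lambda_i=\lambda\sqrt{m_i/m'},\qquad\phi_e(x)=\mathbf 1[x_{\mathrm{pa}(i)}=a]\big(\mathbf 1[x_i=2j]-\mathbf 1[x_i=2j-1]\big).$$
Let $\mathcal U$ be the uniform distribution. Each sign vector $u\in\{\pm1\}^{m'}$ defines a network on the given graph,
$$P_u(x)=\mathcal U(x)\prod_i\Big(1+\lambda_i\sum_{e\text{ at }i}u_e\phi_e(x)\Big).$$
Under $\mathcal U$, each inner sum lies in $[-1,1]$ and has conditional mean zero given the earlier nodes. So
$$d_{\chi^2}(P_u\|\mathcal U)\le\prod_i(1+\lambda_i^2)-1\le2\lambda^2,\qquad d_{TV}(P_u,\mathcal U)\le\lambda.$$

Suppose $u$ and $u'$ differ on a set $E$ of at least $m'/4$ triples. Let
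$$Y=\sum_{e\in E}\lambda_iu_e\phi_e,\qquad V=\frac2s\sum_{e\in E}\lambda_i^2\,\mathbf 1[x_{\mathrm{pa}(i)}=a]\in[0,\lambda^2].$$
Then $\mathbb E_uY=\mathbb E_uV$ and $\mathbb E_{u'}Y=-\mathbb E_{u'}V\le0$. Also,
$$\mathbb E_{\mathcal U}V=\lambda^2\cdot\frac{|E|}{m'}\cdot\frac{2\lfloor s/2\rfloor}s\ge\frac{\lambda^2}6.$$
Hence $\mathbb E_uY-\mathbb E_{u'}Y\ge\lambda^2/6-\lambda^3\ge\lambda^2/12$.

Let $Z=(P_u-P_{u'})/\mathcal U$, and take norms under $\mathcal U$. The $\chi^2$ bound gives $\|Z\|_2\le3\lambda$, and Azuma's inequality gives $\|Y\|_4\le2\lambda$. By Hölder's inequality,
$$\lambda^2/12\le\mathbb E_{\mathcal U}[ZY]\le\|Z\|_1^{1/2}\|Z\|_2^{1/2}\|Y\|_4.$$
Thus $d_{TV}(P_u,P_{u'})=\|Z\|_1/2\ge\lambda/3456>2\alpha$.

By the Gilbert–Varshamov bound, there are $2^{\Omega(m)}$ sign vectors that pairwise differ in at least $m'/4$ places. The sets $\mathcal E_u$ of successful outputs for these vectors are disjoint. Since $d_{KL}(P_u\|\mathcal U)\le2\lambda^2$, Fano's inequality gives $n=\Omega(m/\alpha^2)$.

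Finally, $n$ samples from $P_u$ can be coupled with $n$ samples from $\mathcal U$ so that they differ in at most $10\lambda n$ entries with probability at least $9/10$. By group privacy, on uniform samples the output lies in $\mathcal E_u$ with probability at least $\frac12e^{-10\varepsilon\lambda n}$. These probabilities sum to at most $1$, so $n=\Omega(m/\alpha\varepsilon)$. ∎

**Corollary 5.2.** *Suppose each person holds $\ell$ independent samples from a tabular model, and neighboring datasets may differ in all the samples of one person. For $\varepsilon\le1$, a polynomial-time $\varepsilon$-DP algorithm learns the model to total-variation distance $\alpha$, with probability at least $1-\beta$, from*
$$\widetilde O\left(\frac m{\alpha^2\ell}+\frac m{\alpha\varepsilon\sqrt\ell}+\frac m\varepsilon\right)$$
*people. Here $\widetilde O$ hides powers of $\log(mH\ell/\alpha\beta\varepsilon)$.*

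*Proof.* The concatenation of one person's samples follows a tabular model of length $\ell H$ with the same table. Apply Theorem 4.1 to it with accuracy $\frac16\min\{1,\alpha\sqrt\ell\}$. Since $1/6<0.1798$, Lemma 2.2 gives $d_{TV}(P_p,P_q)\le\alpha$. ∎

## 6 Discussion

Theorems 4.1 and 5.1 determine, up to polylogarithmic factors, the number of samples needed to learn Bayesian networks on any known graph under pure DP. They also show that polynomial running time costs no more than these factors. The partition-and-rescale approach of [KLSU19, Sin24] extends to dependent data once the partition is based on weighted visit counts and the vector estimator controls every coordinate.

Several questions remain. We have not optimized the logarithmic factors or the running time, which is a large polynomial. Our dependence on $\log(1/\beta)$ is multiplicative, whereas hypothesis selection achieves an additive dependence. The analysis assumes that the data follow the model exactly, and we do not prove robustness to corrupted samples. Finally, the graph must be known. It would be interesting to attain the same rate efficiently when the graph is an unknown tree.
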